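\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\m}{\mathcal}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The threshold for the $d$-degree Erd\H{o}s--Ko--Rado\\ and Hilton--Milner theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimum $d$-degree $\delta_d(\m F)$ of a family $\m F\subset\binom{[n]}k$ is the least number of members that contain a given $d$-set. Huang and Zhang proved that for $d\ge2$ and $n\ge 2k+2d-3$ every intersecting family satisfies $\delta_d(\m F)\le\binom{n-d-1}{k-d-1}$, the value attained by a full star. Kupavskii conjectured that $n>2k+c$ suffices for all $d$, where $c$ is an absolute constant, and Huang and Zhang conjectured that $n\ge 2k+1$ suffices.

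We disprove both conjectures and find the correct order of the threshold. The bound holds for all $1\le d<k$ when $n>2k+Cd/\ln k$, and it fails when $2k<n\le 2k+d(k-d)/(200k\ln k)$. Thus the least $n$ from which it holds for every $d$ is $2k+\Theta(k/\ln k)$. For $2\le d\le k/4-2$ we prove the corresponding Hilton--Milner bound in the same optimal range. The proofs apply a diversity technique to successive links of the family, and combine it with hypercontractivity on the slice.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $\binom Xk$ be the set of $k$-subsets of $X$. A family is \emph{intersecting} if no two of its members are disjoint. It is a \emph{star} if some element lies in all its members, and it is \emph{non-trivial} otherwise. A \emph{full star} consists of all $k$-sets through one element. We begin with the classical theorem.

\begin{theorem}[Erd\H{o}s--Ko--Rado \cite{EKR}]\label{ekr}
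If $n>2k$ and $\m F\subset\binom{[n]}k$ is intersecting, then $|\m F|\le\binom{n-1}{k-1}$, with equality only for a full star.
\end{theorem}

Hilton and Milner \cite{HM} showed that a largest non-trivial intersecting family is obtained by taking one $k$-set $D$ that avoids $1$, together with all $k$-sets that contain $1$ and meet $D$.

Degree versions of these results replace the size of $\m F$ by its \emph{minimum $d$-degree}
\[
\delta_d(\m F):=\min_{T\in\binom{[n]}d}|\{F\in\m F:T\subset F\}|.
\]
The full star suggests that every intersecting family satisfies
\begin{equation}\label{EKRd}
\delta_d(\m F)\le\binom{n-d-1}{k-d-1},
\end{equation}
and the Hilton--Milner family suggests that every non-trivial one satisfies
\begin{equation}\label{HMd}
\delta_d(\m F)\le\binom{n-d-1}{k-d-1}-\binom{n-d-k-1}{k-d-1}.
\end{equation}
For $d=1$, Huang and Zhao \cite{HZhao} proved \eqref{EKRd} for all $n>2k$, and Frankl, Han, Huang and Zhao \cite{FHHZ} proved \eqref{HMd} for $n=\Omega(k^2)$. General $d$ was first treated by Kupavskii.

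\begin{theorem}[Kupavskii \cite{Kup}]\label{kup}
Let $\m F\subset\binom{[n]}k$ be intersecting. If $1\le d<k$ and $n\ge 2k+\frac{3d}{1-d/k}$, then \eqref{EKRd} holds. If $\m F$ is non-trivial, $2\le d\le k/4-2$ and $n\ge 2k+14d$, then \eqref{HMd} holds.
\end{theorem}

By a spectral argument, Huang and Zhang \cite{HZhang} extended \eqref{EKRd} to $n\ge 2k+2d-3$ for $d\ge2$. Gan, Han and Im \cite{GHI} obtained it for $n\ge 2k+\sqrt{2k}+O(1)$ when $d=k-1$, and for $n\ge 7k/2+O(k^{2/3})$ when $d=k-2$. It was expected that the dependence on $d$ could be removed altogether.

\begin{conjecture}[Kupavskii \cite{Kup}]\label{conj}
There is an absolute constant $c$ such that, for every $d$ and every $n>2k+c$, intersecting families satisfy \eqref{EKRd} and non-trivial intersecting families satisfy \eqref{HMd}.
\end{conjecture}

Huang and Zhang \cite{HZhang} conjectured that \eqref{EKRd} holds for all $n\ge2k+1$. We show that both conjectures are false, and that $n-2k$ has to be of order $d/\ln k$. Our positive results are the following.

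\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $1\le d<k$ and $n>2k+Cd/\ln k$. Then every intersecting family $\m F\subset\binom{[n]}k$ satisfies \eqref{EKRd}, with equality only for a full star.
\end{theorem}

\begin{theorem}\label{thm:hm}
There is an absolute constant $C$ such that the following holds. Let $2\le d\le k/4-2$ and $n>2k+Cd/\ln k$. Then every non-trivial intersecting family $\m F\subset\binom{[n]}k$ satisfies \eqref{HMd}.
\end{theorem}

The counterexamples have the following form.

\begin{construction}\label{con}
Given a sequence $A_1,A_2,\dots$ of non-empty subsets of $[n]$, let
\[
\m F(A_1,A_2,\dots):=\Bigl\{F\in\tbinom{[n]}k:\text{ for some $i$, }A_i\subset F\text{ and }F\cap A_j\ne\emptyset\text{ for all }j<i\Bigr\}.
\]
\end{construction}

This family is intersecting: if $F$ and $F'$ are members with indices $i\le i'$, then $F'$ meets $A_i\subset F$.

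\begin{theorem}\label{thm:sharp}
Let $1\le d<k$ and $1\le n-2k\le\frac{d(k-d)}{200\,k\ln k}$. Then some family in Construction~\ref{con} has minimum $d$-degree greater than $\binom{n-d-1}{k-d-1}$.
\end{theorem}

Such a family cannot be a star, so it also violates \eqref{HMd}. Hence the range in Theorem~\ref{thm:hm} is optimal up to the value of $C$. For \eqref{EKRd}, Theorems~\ref{thm:main} and~\ref{thm:sharp} give the following.

\begin{corollary}\label{cor}
Let $t(k,d)$ be the least positive integer such that \eqref{EKRd} holds for all intersecting families whenever $n\ge 2k+t(k,d)$. Then
\[
\frac{d(k-d)}{200\,k\ln k}<t(k,d)\le 1+\frac{Cd}{\ln k}.
\]
In particular, $t(k,d)=\Theta(1+d/\ln k)$ for $d\le(1-\varepsilon)k$ with $\varepsilon>0$ fixed, and $\max_d t(k,d)=\Theta(k/\ln k)$.
\end{corollary}

At $n=2k+1$, the Huang--Zhang conjecture is therefore true for $d<C^{-1}\ln k$ and false for $400\ln k\le d\le k/2$.

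\paragraph{Method.}
We start from the diversity technique in the form used by Y.~Huang \cite{YH} to prove the product version of the Hilton--Milner theorem. One splits a family at an element of maximum degree and replaces its parts by lexicographically initial families. This gives exact estimates when the diversity is small, and large diversity is treated separately. The technique goes back to Frankl \cite{F87} and to Kupavskii and Zakharov \cite{KZ}, and Kupavskii \cite{Kup} applied it to $\m F$ itself to prove Theorem~\ref{kup}. We apply it repeatedly, to links that need not be intersecting, while we build a set $T$ of small degree. Each round uses up one level between $k$ and $n/2$, and adds about $\ln k$ elements to $T$. The extended shifts of \cite{YH} are not needed.

The logarithmic gain for large diversity comes from the method of Kahn, Kalai and Linial \cite{KKL} and Talagrand \cite{Tal94}. O'Donnell and Wimmer \cite{OW} adapted that method to the slice and deduced a robust Kruskal--Katona theorem. We need a version that loses no constant factor on stars. For Theorem~\ref{thm:sharp} we take the sets $A_i$ at random, in the spirit of the tribes function \cite{BL} and its random variants \cite{AL,Tal96}.

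\paragraph{Organization.}
Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from Lemmas~\ref{small} and~\ref{large}, which are proved in Sections~\ref{sec:small} and~\ref{sec:large}. Theorems~\ref{thm:hm} and~\ref{thm:sharp} are proved in Sections~\ref{sec:hm} and~\ref{sec:sharp}. Section~\ref{sec:end} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

{\bf Notation.} Let $X$ be an ordered set of size $N$, and let $\m A\subset\binom Xj$.
\begin{itemize}
\item The \emph{link} of $T\subset X$ is $\m A(T):=\{A\setminus T:T\subset A\in\m A\}$, a family on $X\setminus T$. We write $\m A(x)$ for $\m A(\{x\})$, and we regard $\m A(\bar x):=\{A\in\m A:x\notin A\}$ as a family on $X\setminus\{x\}$.
\item The \emph{diversity} of $\m A$ is $\gamma(\m A):=\min_x|\m A(\bar x)|$.
\item The \emph{density} of $\m A$ is $\mu(\m A):=|\m A|/\binom Nj$, and its \emph{deficiency} is
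\[
\df(\m A):=1-|\m A|\Big/\binom{N-1}{j-1}=1-\frac Nj\,\mu(\m A).
\]
Both are computed with respect to the ground set and uniformity of the family in question. Thus \eqref{EKRd} says that $\df(\m F(T))\ge0$ for some $d$-set $T$.
\item The \emph{upper shadow} $\nabla\m A$ consists of the $(j+1)$-subsets of $X$ that contain a member of $\m A$.
\item $\m A$ is \emph{L-initial} if it is an initial segment of $\binom Xj$ in the lexicographic order.
\item For a non-uniform family $\m U$, we let $\m U_l$ denote its members of size $l$, and we define links as above.
\end{itemize}

We use the \emph{normalized matching property}: for each $i$, the $i$-sets comparable with some member of $\m A$ form a family of density at least $\mu(\m A)$.

\begin{theorem}[Kruskal \cite{Kruskal}, Katona \cite{Katona}]\label{kk}
Among subfamilies of $\binom Xj$ of a given size, the L-initial one minimizes the number of $i$-sets containing a member, for each $i\ge j$. The initial segment of the colexicographic order minimizes the number of $i$-sets contained in a member, for each $i\le j$.
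\end{theorem}

\begin{proposition}\label{lex}
Let $\m A\subset\binom Xj$ and $1\le u\le j\le N-2$.
\begin{itemize}
\item[\rm(i)] If $|\m A|\le\binom{N-u}{j-u}$, then $\mu(\nabla\m A)\ge\frac{j+1}{j+1-u}\,\mu(\m A)$.
\item[\rm(ii)] If $\nabla\m A\subset\m B\subset\binom X{j+1}$ and $\df(\m B)\ge0$, then $\df(\m A)\ge\df(\m B)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Theorem~\ref{kk}, it suffices to bound $|\nabla\m A|$ when $\m A$ is L-initial. In (i), all members then contain the first $u$ elements. Normalized matching in the link of these elements gives $|\nabla\m A|/\binom{N-u}{j+1-u}\ge|\m A|/\binom{N-u}{j-u}$, which is the assertion.

For (ii), suppose that $|\m A|>\binom{N-1}{j-1}$. Then the L-initial family contains a full star and one further set, so $|\m B|>\binom{N-1}j$, a contradiction. Hence (i) applies with $u=1$ and gives $\df(\m A)\ge\df(\nabla\m A)\ge\df(\m B)$.
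\end{proof}

\begin{theorem}[Frankl \cite{F87}; Kupavskii--Zakharov \cite{KZ}]\label{kz}
Let $n>2j$ and $3\le u\le j$. If $\m A\subset\binom{[n]}j$ is intersecting and $\gamma(\m A)\ge\binom{n-u-1}{j-u}$, then
\[
|\m A|\le\binom{n-1}{j-1}-\binom{n-u-1}{j-1}+\binom{n-u-1}{j-u}.
\]
\end{theorem}

Norms and inner products of functions on $\binom Xj$ refer to the uniform probability measure. Let $S^{iy}$ be the image of $S$ under the transposition of $i$ and $y$, and put
\[
D_{iy}f(S):=f(S)-f(S^{iy}),\qquad L:=\sum_{\{i,y\}\subset X}D_{iy}.
\]
Each $D_{iy}$ is self-adjoint, satisfies $D_{iy}^2=2D_{iy}$, and commutes with $L$. Part (ii) below is the logarithmic Sobolev inequality of Lee and Yau, in its standard hypercontractive form (see \cite{DSC}).

\begin{theorem}[Diaconis--Shahshahani \cite{DS}; Lee--Yau \cite{LY}]\label{hyper}
Let $1\le j\le N-1$.
\begin{itemize}
\item[\rm(i)] On functions of mean zero, every eigenvalue of $L$ is at least $N$.
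\item[\rm(ii)] There is an absolute constant $C_0\ge1$ such that, if $j\le N/2$ and $r=C_0\ln(N/j)/N$, then $\|e^{-rL}g\|_2\le\|g\|_{3/2}$ for every $g$.
\end{itemize}
\end{theorem}

From now on $c:=1/(2000C_0)$, and $N_0$ is a sufficiently large absolute constant.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

One round of the argument takes place in the following setting. No intersection property is assumed.

\begin{assumption}\label{asm}
We have $\m A\subset\binom Xj$, where $|X|=N\ge N_0$ and $0<p:=j/N\le1/2$, and
\begin{equation}\label{half}
\mu(\m A)+\mu(\nabla\m A)\le\frac{2j+1}N.
\end{equation}
Moreover, $h$ is an integer with $1\le h\le c\ln N/\ln(1/p)$. We put $\tau:=N^{-1/10}$ and $\theta:=\frac{j-h}{N-h}$.
\end{assumption}

A full star attains equality in \eqref{half}. The assumption implies that $p^h\ge N^{-c}$ and $h\le\ln N$. It also implies that $\df(\m A)\ge0$. Indeed, otherwise Proposition~\ref{lex}(ii) gives $\df(\nabla\m A)<0$ as well, and \eqref{half} fails.

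The first lemma deals with small diversity.

\begin{lemma}\label{small}
Under Assumption~\ref{asm}, if $\gamma(\m A)\le\tau\binom{N-1}j$, then some $h$-set $T$ satisfies $\df(\m A(T))\ge\frac12\df(\m A)$.
\end{lemma}

The second lemma reaches the same conclusion for large diversity.

\begin{lemma}\label{large}
Under Assumption~\ref{asm}, if $\gamma(\m A)>\tau\binom{N-1}j$, then some $h$-set $T$ satisfies $\df(\m A(T))\ge\frac12\df(\m A)$.
\end{lemma}

Iterating them gives the next proposition, which is used for both positive theorems.

\begin{proposition}\label{iterate}
Let $C$ be a sufficiently large absolute constant, let $1\le d<k$, and let $n>2k+Cd/\ln k$. Let $\m F\subset\binom{[n]}k$ be intersecting, and let $\m U$ be the family of all subsets of $[n]$ containing a member of $\m F$. Put $j_0:=\lfloor(n-1)/2\rfloor$ and $\sigma:=\df(\m U_{j_0})$. Then $\sigma\ge0$, and there are a $d$-set $T$ and an integer $1\le q\le1+6d/(c\ln n)$ such that
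\[
l:=j_0-d-q+1\ge k-d\qquad\text{and}\qquad\df(\m U(T)_l)\ge2^{-q}\sigma.
\]
\end{proposition}

\begin{proof}
Put $t:=n-2k$. Since $n\ln n>C$, we may treat $n$ as large.

The family $\m A_0:=\m U_{j_0}$ satisfies \eqref{half}. For odd $n$, this holds because $\m U$ contains no complementary pair. For even $n$, the same fact gives $\df(\m U_{n/2})\ge0$, and Proposition~\ref{lex}(ii) gives $\df(\m A_0)\ge0$. In either case $\sigma\ge0$.

Start with $T_0=\emptyset$. At the beginning of round $i\ge0$ we have a set $T_i$ of size $d_i<d$. Put
\[
N_i:=n-d_i,\qquad j_i:=j_0-d_i-i,\qquad p_i:=j_i/N_i\le1/2,\qquad\m A_i:=\m U(T_i)_{j_i}.
\]
We maintain that $i<t/4$, that $\m A_i$ satisfies \eqref{half}, and that $\df(\m A_i)\ge2^{-i}\sigma$.

Let $M:=k+t/4-1$, so that $M\ge\max\{d,n/4\}$. Since $i<t/4$,
\begin{equation}\label{pi}
p_i\ge\frac{M-d_i}n\ge\frac{k-d+t/4}n\ge\frac1{4\ln n}.
\end{equation}
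For the last step, note that $k-d+t/4\ge n/4$ if $d\le k/2$. If $d>k/2$, then $t>Ck/(2\ln k)$, which implies $t\ge n/\ln n$.

Let $h_i:=\min\{d-d_i,\lfloor c\ln N_i/\ln(1/p_i)\rfloor\}$. By \eqref{pi} and $N_i\ge n/2$, the second entry is large, and it is at least $c\ln n/(2\ln(1/p_i))$. Lemmas~\ref{small} and~\ref{large} give an $h_i$-set $T'$ with $\df(\m A_i(T'))\ge2^{-i-1}\sigma$. Put $T_{i+1}:=T_i\cup T'$ and $d_{i+1}:=|T_{i+1}|$, and stop if $d_{i+1}=d$.

Suppose that $d_{i+1}<d$. Then $h_a\ln(1/p_a)\ge\frac c2\ln n$ for every $a\le i$. By the first inequality in \eqref{pi},
\[
\frac c2(i+1)\ln n\le\sum_{e=0}^{d-1}\ln\frac n{M-e}\le d\ln4+\sum_{e=0}^{d-1}\ln\frac d{d-e}\le3d.
\]
Thus $i+1\le6d/(c\ln n)<t/4$, provided that $C\ge24/c$. Moreover, $\nabla\m A_{i+1}\subset\m A_i(T')$, and the latter family has non-negative deficiency. By Proposition~\ref{lex}(ii), $\df(\m A_{i+1})\ge2^{-i-1}\sigma\ge0$, and so $\m A_{i+1}$ satisfies \eqref{half}. Hence we can continue.

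Let $q$ be the number of rounds and $T:=T_q$. The last round gives $\df(\m U(T)_l)\ge2^{-q}\sigma$. The integer $q-1$ is at most $6d/(c\ln n)<t/4$. It is therefore at most $\lfloor(t-1)/2\rfloor=j_0-k$, which means that $l\ge k-d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $T$, $q$ and $l$ from Proposition~\ref{iterate}. Applying Proposition~\ref{lex}(ii) to the levels of $\m U(T)$ from $l$ down to $k-d$, we obtain $\df(\m F(T))\ge2^{-q}\sigma\ge0$. This proves \eqref{EKRd}.

If $\m F$ is non-trivial, then so is $\m U_{j_0}$. In that case $\sigma>0$ by Theorem~\ref{ekr}, and the inequality is strict. If $\m F$ is a star with center $x$ that omits some $k$-set $F\ni x$, then any $d$-subset of $F\setminus\{x\}$ shows that the inequality is strict.
\end{proof}

\section{The small-diversity case: Proof of Lemma \ref{small}}\label{sec:small}

We split $\m A$ at an element of maximum degree and compare the diversity part with an L-initial family.

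\begin{proof}[Proof of Lemma \ref{small}]
Let $x$ have maximum degree, and write $\mu(\m A(x))=1-\xi$ and $\mu(\m A(\bar x))=\rho\le\tau$. Put $u:=12h$. Then $u\le j/2$ and
\[
\binom{N-1-u}{j-u}\Big/\binom{N-1}j\ge(p/2)^u\ge p^{24h}\ge N^{-24c}\ge\tau.
\]
So Proposition~\ref{lex}(i) applies to $\m A(\bar x)$, and its upper shadow has density at least $(1+u/j)\rho$. By normalized matching, the upper shadow of $\m A(x)$ has density at least $1-\xi$. Therefore
\begin{align*}
N\mu(\m A)&=j(1-\xi)+(N-j)\rho,\\
N\mu(\nabla\m A)&\ge(j+1)(1-\xi)+(N-j-1)(1+u/j)\rho.
\end{align*}
We insert these into \eqref{half} and use $N-j-1\ge(N-j)(1-1/j)$. This gives
\[
(2j+1)\xi\ge(N-j)\Bigl(2+\frac{u-2}j\Bigr)\rho.
\]
Since $(2+\frac{u-2}j)(j-2h)\ge2j-4h+\frac{u-2}2\ge2j+1$, we conclude that
\begin{equation}\label{xi}
\xi\ge\frac{N-j}{j-2h}\,\rho.
\end{equation}

Let $T$ be a uniformly random $h$-subset of $X\setminus\{x\}$. A random $j$-set containing $T$ contains $x$ with probability $\theta$, and it is uniformly distributed conditionally on either outcome. Hence $\E\,\mu(\m A(T))=\theta(1-\xi)+(1-\theta)\rho$. In terms of deficiencies,
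\[
\E\df(\m A(T))=\xi-\frac{N-j}{j-h}\,\rho,\qquad\df(\m A)=\xi-\frac{N-j}j\,\rho.
\]
As $\frac2{j-h}\le\frac1j+\frac1{j-2h}$, inequality \eqref{xi} yields $2\,\E\df(\m A(T))\ge\df(\m A)$.
\end{proof}

\section{The large-diversity case: Proof of Lemma \ref{large}}\label{sec:large}

Here we choose $T$ at random outside a small set $B$ of influential elements. Throughout this section the implied constants are absolute, and we use $h\le\ln N$ and $p\ge N^{-1/2000}$.

\begin{proof}[Proof of Lemma \ref{large}]
Put $a:=\mu(\m A)$ and $\varepsilon:=j\df(\m A)\ge0$, so that $a=p-\varepsilon/N$. Since $\theta\le p$, it suffices to find an $h$-set $T$ with
\begin{equation}\label{goal}
\mu(\m A(T))\le\theta-\frac\varepsilon{2N}.
\end{equation}
The mean of $\mu(\m A(T))$ over all $h$-sets is $a$, and $\theta\ge p-h/N$. This settles the case $\varepsilon\ge2h$, so we assume that $\varepsilon<2h$.

Let $S$ be a uniformly random $j$-subset of $X$, and let $f$ be the indicator function of $\m A$. Then
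\begin{equation}\label{var}
\frac{\Var f}{p(1-p)}=\frac{a(1-a)}{p(1-p)}=1+O(N^{-1/2}).
\end{equation}
For distinct $i,y\in X$ define
\begin{align*}
z_i&:=\Prob(S\notin\m A,\ S\cup\{i\}\in\nabla\m A\mid i\notin S),\\
I_i&:=\mu(\m A(i))-\mu(\m A(\bar i)),\\
e_{iy}&:=\Prob(y\in S,\ i\notin S,\ S\notin\m A,\ S^{iy}\in\m A).
\end{align*}
Adding a random outside element to $S$ produces a uniformly random $(j+1)$-set. Together with \eqref{half}, this gives
\begin{equation}\label{Z}
Z:=\sum_iz_i=N\bigl(\mu(\nabla\m A)-a\bigr)\le1+2\varepsilon\le5h.
\end{equation}
We have $z_i-I_i=\mu((\nabla\m A)(i))-\mu(\m A(i))$. This is the probability, conditional on $i\in S$, that $S\notin\m A$ and that adding a random outside element gives a member of $\nabla\m A$. Hence
\begin{equation}\label{zI}
0\le z_i-I_i\le\frac Z{Np}.
\end{equation}
The event defining $e_{iy}$ forces $S\cup\{i\}\in\nabla\m A$, and $S$ has $j$ elements. Consequently,
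\begin{equation}\label{e}
e_{iy}\le z_i,\qquad\sum_{y\ne i}e_{iy}\le Np(1-p)z_i.
\end{equation}
Note also that $\|D_{iy}f\|_2^2=2(e_{iy}+e_{yi})$.

Let $B:=\{i:z_i\ge\tau\}$, $m:=|B|$ and $Z_B:=\sum_{i\in B}z_i$. By \eqref{Z}, $m\le5h/\tau\le N^{1/8}$.

\begin{claim}\label{cl1}
$Z_B\ge1-\dfrac{2\varepsilon}{7h}-O(N^{-1/2})$.
\end{claim}

\begin{proof}
Let $L^{-1}$ be the inverse of $L$ on functions of mean zero. Since $D_{iy}^2=2D_{iy}$ and $D_{iy}$ commutes with $L$,
\begin{equation}\label{rep}
\Var f=\langle Lf,L^{-1}(f-a)\rangle=\frac12\sum_{\{i,y\}}\langle D_{iy}f,L^{-1}D_{iy}f\rangle.
\end{equation}
Fix a pair and write $g=D_{iy}f$. By Theorem~\ref{hyper}(i), $\langle g,L^{-1}g\rangle\le\|g\|_2^2/N$.

We improve this when $i,y\notin B$. In that case $\|g\|_2^2\le4\tau$ by \eqref{e}. As $g$ takes values in $\{0,\pm1\}$, we get $\|g\|_{3/2}^2\le(4\tau)^{1/3}\|g\|_2^2$. Let $\Lambda:=16hN$, and let $r$ be as in Theorem~\ref{hyper}(ii). Then $e^{2r\Lambda}=p^{-32C_0h}\le N^{1/60}$. Every $\lambda\ge N$ satisfies $\lambda^{-1}\le\Lambda^{-1}+N^{-1}e^{2r(\Lambda-\lambda)}$, and so
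\[
\langle g,L^{-1}g\rangle\le\frac{\|g\|_2^2}\Lambda+\frac{N^{1/60}}N\|e^{-rL}g\|_2^2\le\frac{\|g\|_2^2}N\Bigl(\frac1{16h}+2N^{-1/60}\Bigr)\le\frac\eta N\|g\|_2^2,
\]
where $\eta:=1/(8h)$. Substituting in \eqref{rep} and using \eqref{e}, we find
\begin{align*}
\Var f&\le\frac1N\Bigl(\sum_{i\in B}\sum_{y\ne i}e_{iy}+\eta\sum_{i\notin B}\sum_{y\ne i}e_{iy}+\sum_{i\notin B}\sum_{y\in B}e_{iy}\Bigr)\\
&\le p(1-p)\bigl(Z_B+\eta(Z-Z_B)\bigr)+\frac{mZ}N.
\end{align*}
By \eqref{var} and \eqref{Z}, it follows that $(1-\eta)Z_B\ge1-\eta-2\eta\varepsilon-O(N^{-1/2})$. The claim follows from $\eta/(1-\eta)\le1/(7h)$.
\end{proof}

The hypothesis on diversity enters through the next claim, which lets us absorb the error terms.

\begin{claim}\label{cl2}
$\varepsilon\ge\tau/4$.
\end{claim}

\begin{proof}
Since $\varepsilon<2h$, Claim~\ref{cl1} shows that $B$ is non-empty. Take $x\in B$. Then
\[
\tau\le z_x\le1-\mu(\m A(\bar x))\le1-\tau.
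\]
Decompose the variance of $f$ according to whether $x\in S$, and apply Theorem~\ref{hyper}(i) to the two resulting slices on $X\setminus\{x\}$. With \eqref{e}, this gives
\[
\Var f\le p(1-p)I_x^2+\frac1{N-1}\sum_{\substack{i,y\ne x\\ i\ne y}}e_{iy}\le p(1-p)\Bigl(I_x^2+\frac N{N-1}(Z-z_x)\Bigr).
\]
By \eqref{var} and \eqref{zI}, we obtain $1\le z_x^2+Z-z_x+O(N^{-1/2})$. Hence \eqref{Z} yields
\[
2\varepsilon\ge z_x(1-z_x)-O(N^{-1/2})\ge\tau/2.\qedhere
\]
\end{proof}

Now let $T$ be a uniformly random $h$-subset of $X\setminus B$, and put $b(S):=|S\cap B|$. A random $j$-set containing $T$ equals a given set $S$ with probability proportional to
\[
\binom{j-b(S)}h\Big/\binom jh=1-\frac hj\,b(S)+O\Bigl(\frac{h^2m^2}{j^2}\Bigr).
\]
Its density with respect to the uniform measure is therefore $1-\frac hj(b-\E b)+O(N^{-3/2})$. The covariance of $f$ and $b$ equals $p(1-p)\sum_{i\in B}I_i$. Using \eqref{zI}, we get
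\[
\E\,\mu(\m A(T))=p-\frac\varepsilon N-\frac{h(1-p)}NZ_B+O(hN^{-3/2}).
\]
On the other hand, $\theta=p-\frac{h(1-p)}N+O(h^2/N^2)$. Claim~\ref{cl1} now gives
\[
\E\,\mu(\m A(T))\le\theta-\frac{5\varepsilon}{7N}+O(hN^{-3/2}).
\]
By Claim~\ref{cl2}, the error term is at most $\varepsilon/(7N)$ when $N_0$ is large. So some $T$ satisfies \eqref{goal}.
\end{proof}

\section{Non-trivial families: Proof of Theorem \ref{thm:hm}}\label{sec:hm}

Put $s:=k-d$ and $t:=n-2k$. By Theorem~\ref{kup} we may assume that $t<14d$. Then $n<6k$ and $\ln k>C/14$, so we may treat $k$ as large. We split according to the diversity once more. For small diversity, the comparison with an initial segment is made inside a carefully chosen link.

\begin{lemma}\label{shadow}
Let $b\ge s\ge5$, and let $\m C$ be a family of $\beta$ sets of size $b$, where $1\le\beta\le\binom{b+s-2}b$. Then at least $\binom b{s-1}+\beta-1$ sets of size $s-1$ lie in members of $\m C$. If $\beta\ge2$, then at least $\binom b{s-1}+\beta$ such sets do.
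\end{lemma}

\begin{proof}
By Theorem~\ref{kk} we may assume that $\m C$ is a colexicographic initial segment. Its first member $[b]$ contributes $\binom b{s-1}$ sets. Every other member has largest element $y+1$ for some $b\le y\le b+s-3$.

Suppose that $\beta_y$ members have largest element $y+1$. By normalized matching on $[y]$, they contain at least $\beta_y\binom y{s-2}/\binom y{b-1}$ sets of size $s-1$ with largest element $y+1$. The ratio of the binomial coefficients is at least $1$, because $s-2\le b-1$ and $y\le(s-2)+(b-1)$. For $y=b$ it equals $\binom b{s-2}/b\ge2$. Finally, $\beta_b\ge1$ when $\beta\ge2$. Summing over $y$ proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hm}]
Let $u:=2d+2\le k/2$.

\medskip\noindent{\bf Case 1: $\gamma(\m F)<\binom{n-u-1}{k-u}$.}
Let $x$ have maximum degree, and put $\m D:=\m F(\bar x)\ne\emptyset$. For a $d$-set $T\subset[n]\setminus\{x\}$, let $\alpha(T)$ count the members of $\m D$ that contain $T$, and let $\beta(T)$ count those disjoint from $T$.

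\begin{claim}\label{choice}
Some $T$ satisfies $\beta(T)>\alpha(T)$ or $\beta(T)=\alpha(T)\ge2$.
\end{claim}

\begin{proof}
We have $\sum_T\alpha(T)=|\m D|\binom kd$ and $\sum_T\beta(T)=|\m D|\binom{k+t-1}d$. If the claim fails, then $t=1$ and $\alpha(T)=\beta(T)\le1$ for all $T$. In particular, distinct members of $\m D$ share fewer than $d$ elements.

Fix $D\in\m D$, and let $E$ be its complement in $[n]\setminus\{x\}$, so that $|E|=k$. Each $d$-subset of $E$ lies in a member of $\m D\setminus\{D\}$. No member equals $E$, since $\m D$ is intersecting. So there are two distinct members other than $D$. Each has more than $k-d$ elements in $E$, and hence they share more than $k-2d\ge d$ elements. This is a contradiction.
\end{proof}

Fix such a $T$, and put $Y:=[n]\setminus(T\cup\{x\})$ and $b:=n-d-k-1\ge s$. Let $\m C$ consist of the $b$-sets $Y\setminus D$, where $D\in\m D$ is disjoint from $T$. Then
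\[
1\le|\m C|=\beta(T)<\binom{n-2d-3}{k-2d-2}\le\binom{n-2d-3}{k-d-2}=\binom{b+s-2}b.
\]
Since $\m F$ is intersecting, no member of $\m F(T\cup\{x\})$ lies in a member of $\m C$. By Lemma~\ref{shadow} and Claim~\ref{choice}, at least $\binom b{s-1}+\alpha(T)$ of the $(s-1)$-subsets of $Y$ are excluded in this way. Thus
\[
|\m F(T)|=|\m F(T\cup\{x\})|+\alpha(T)\le\binom{n-d-1}{s-1}-\binom b{s-1},
\]
which proves \eqref{HMd}.

\medskip\noindent{\bf Case 2: $\gamma(\m F)\ge\binom{n-u-1}{k-u}$.}
We use the notation of Proposition~\ref{iterate}. Applying Theorem~\ref{kk} to each $\m F(\bar x)$ gives $\gamma(\m U_{j_0})\ge\binom{n-u-1}{j_0-u}$. By Theorem~\ref{kz},
\[
\sigma\ge\frac{\binom{n-u-1}{j_0-1}-\binom{n-u-1}{j_0-u}}{\binom{n-1}{j_0-1}}=\Bigl(1-\prod_{i=1}^{u-1}\frac{j_0-i}{n-j_0-i}\Bigr)\prod_{i=0}^{u-1}\frac{n-j_0-i}{n-1-i}\ge\frac{3^{-k/2}}n.
\]
Here we used $j_0<n/2$ and $u\le k/2\le n/4$. Take $T$, $q$ and $l$ from Proposition~\ref{iterate}. Since $q=o(k)$ and $n<6k$, we have, as $k\to\infty$,
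\begin{equation}\label{deflow}
\df(\m U(T)_l)\ge\bigl(3^{-1/2}-o(1)\bigr)^k.
\end{equation}

Put $N:=n-d$, and suppose that $|\m F(T)|\ge\binom{N-1}{s-1}-\binom{N-k-1}{s-1}$. The L-initial family of this size consists of the $s$-sets that contain the first element and meet the next $k$ elements. So Theorem~\ref{kk} gives $|\m U(T)_l|\ge\binom{N-1}{l-1}-\binom{N-k-1}{l-1}$. Since $d\le n/8$, we have $\frac{l-1}{N-1}\ge\frac{n/2-d}{n-d}-o(1)\ge\frac37-o(1)$. It follows that
\[
\df(\m U(T)_l)\le\frac{\binom{N-k-1}{l-1}}{\binom{N-1}{l-1}}\le\Bigl(1-\frac{l-1}{N-1}\Bigr)^k\le\Bigl(\frac47+o(1)\Bigr)^k.
\]
For large $k$ this contradicts \eqref{deflow}, because $4/7<3^{-1/2}$. Hence \eqref{HMd} holds.
\end{proof}

\section{Sharpness of the range: Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We show that a random family from Construction~\ref{con} has density close to $1/2$ in every link, or greater.

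\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $s:=k-d$ and $t:=n-2k$. The hypothesis implies that $k>1000$ and $n\le3k$. Let
\[
w:=\Bigl\lceil\frac{30k\ln k}s\Bigr\rceil,\qquad\lambda:=\frac{ws}k\ge30\ln k.
\]
Then $w\le31k\ln k/s$, so $tw\le d/6$ and in particular $w\le k/2$. Let $A_1,A_2,\dots$ be independent uniformly random $w$-subsets of $[n]$, and let $\m F:=\m F(A_1,A_2,\dots)$.

Fix a $d$-set $T$, and call a $w$-set $A$ \emph{good} if $|A\setminus T|\ge\lambda/2$. We say that a $k$-set $F\supset T$ is \emph{decided} at the first step $i$ at which one of the following happens:
\begin{itemize}
\item $A_i$ is good and $A_i\subset F$, in which case $F$ is \emph{accepted};
\item $A_i\cap F=\emptyset$, in which case $F$ is \emph{rejected}.
\end{itemize}
Every accepted set belongs to $\m F$. The probabilities $\pi_+$ and $\pi_-$ of these two events at a given step do not depend on $F$.

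For a random $w$-subset $A$ of $F$, the variable $|A\setminus T|$ is hypergeometric with mean $\lambda$. By the Chernoff--Hoeffding bound \cite{Hoeffding}, $A$ fails to be good with probability at most $e^{-\lambda/8}\le k^{-3}$. Hence
\[
\frac{\pi_-}{\pi_+}\le\frac1{1-k^{-3}}\cdot\frac{\binom{k+t}w}{\binom kw}\le\frac{e^{2tw/k}}{1-k^{-3}}\le\frac{e^{d/(3k)}}{1-k^{-3}}\le1+\frac{3d}{4k}.
\]
Put $\rho:=\pi_+/(\pi_++\pi_-)$. Since $(n-d)/s>2+d/k$, we obtain
\begin{equation}\label{gap}
\rho-\frac s{n-d}>\frac1{2+3d/(4k)}-\frac1{2+d/k}\ge\frac d{36k}>k^{-3}.
\end{equation}

After step $i$, give a set $F\supset T$ the value $1$ if it has been accepted, $0$ if it has been rejected, and $\rho$ otherwise. Let $M_i$ be the average of these values. Then $(M_i)$ is a martingale with $M_0=\rho$. Almost surely every set is eventually decided, so the limit satisfies $M_\infty\le\mu(\m F(T))$.

Let $\phi_i$ be the proportion of the sets $F\supset T$ that are decided at step $i$. A fixed good $w$-set lies in a proportion at most $(\frac s{n-d})^{\lambda/2}\le2^{-\lambda/2}$ of these sets. Any fixed $w$-set is disjoint from a proportion at most $(1-\frac s{n-d})^w\le e^{-\lambda/3}$ of them. Therefore $\phi_i\le2k^{-10}$. The increments $\Delta_i:=M_i-M_{i-1}$ satisfy $|\Delta_i|\le\phi_i$, and $\sum_i\phi_i\le1$. So we always have $\sum_i\Delta_i^2\le2k^{-10}$.

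Since $e^{y-y^2}\le1+y$ for $|y|\le1/2$, the process
\[
\exp\Bigl(-k^5(M_i-\rho)-k^{10}\sum_{a\le i}\Delta_a^2\Bigr)
\]
is a supermartingale starting at $1$. Thus $\E\,e^{-k^5(M_\infty-\rho)}\le e^2$, and Markov's inequality gives
\[
\Prob\bigl(\mu(\m F(T))<\rho-k^{-3}\bigr)\le e^{2-k^2}.
\]
There are at most $2^{3k}$ choices of $T$, so with positive probability this event occurs for none of them. By \eqref{gap}, every $d$-set $T$ then satisfies
\[
|\m F(T)|>\frac s{n-d}\binom{n-d}s=\binom{n-d-1}{k-d-1}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:end}

The two bounds in Corollary~\ref{cor} do not match when $k-d=o(k)$, and we do not determine the order of $t(k,d)$ there. For $d=k-1$, the upper bound $O(\sqrt k)$ of \cite{GHI} is better than ours, while Theorem~\ref{thm:sharp} gives no counterexample once $k-d<200\ln k$. It would be interesting to know whether $t(k,k-1)$ is bounded.

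We have proved \eqref{HMd} only for the values of $d$ in Theorem~\ref{kup}. It is natural to ask whether Theorem~\ref{thm:hm} extends to all $d<k$. Finally, we have not optimized the constants, and we do not know whether $t(k,d)\ln k/d$ converges when $\ln k\ll d\ll k$.

\end{document}
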